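\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathcal M}
\newcommand{\mh}{\widehat{\m}}
\newcommand{\NN}{\mathcal N}
\newcommand{\w}{\widehat{w}^{p,q}_s}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of norm inflation]{A short proof of strong ill-posedness for\\ fractional Hartree and cubic NLS equations}
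\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhimani and Haque on norm inflation at general initial data for fractional Hartree and cubic Schr\"odinger equations in Fourier amalgam spaces over $\R^d$ and $\T^d$. The solution is not expanded in Picard iterates. We freeze its potential, separate the perturbation from the base point by linearity, and control a single remainder in a weighted supremum norm. One endpoint is treated by comparison with an ODE. The argument enlarges the range of regularities, and it also yields infinite loss of regularity and the improvement due to resonances.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This note concerns norm inflation for the Cauchy problem
\begin{equation}\label{eq}
i\partial_t\psi-(-\Delta)^{\alpha/2}\psi=\mu\,(K*|\psi|^2)\psi,\qquad \psi(0)=\psi_0,
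\end{equation}
on $\m=\R^d$ or $\T^d$, where $\alpha>0$ and $\mu=\pm1$. Frequencies range over $\mh=\R^d$ or $\Z^d$, respectively. The kernel is given by
\[
\widehat K(\xi)=c_{d,\gamma}|\xi|^{-\beta},\qquad \beta:=d-\gamma,\qquad 0<\gamma\le d,
\]
with $c_{d,\gamma}>0$ and $c_{d,d}=1$. Thus $\beta>0$ gives the fractional Hartree equation and $\beta=0$ gives the fractional cubic NLS. On the torus with $\beta>0$ the formula leaves $\widehat K(0)$ undefined, and we let it be any fixed real number. The scaling critical regularity for the Fourier--Lebesgue space $\F L^q_s$ is
\[
s_c=\frac d{q'}-\frac{\alpha+\beta}{2},\qquad \frac1q+\frac1{q'}=1.
\]
We call a function \emph{smooth} if it lies in $H^k(\m)$ for all $k$, and a solution smooth if it is continuous in time with values in every $H^k(\m)$.

\begin{definition}\label{def}
Let $Z\subset\mathcal S'(\m)$ be a Banach space. \emph{Norm inflation} occurs at $\psi_0\in Z$ if for every $\varepsilon>0$ there are $T\in(0,\varepsilon)$ and a smooth solution $\psi:[0,T]\to Z$ of the equation in \eqref{eq} with
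\[
\|\psi(0)-\psi_0\|_Z<\varepsilon,\qquad \|\psi(T)\|_Z>1/\varepsilon .
\]
This forces $\psi_0$ to be a limit of smooth elements of $Z$. If norm inflation occurs at every such limit, we say that it occurs \emph{everywhere} in $Z$.
\end{definition}

For orientation we list some results on the classical equation. They are not used below.

\begin{thmA}[cubic NLS]
Let $\alpha=2$ and $\beta=0$.
\begin{enumerate}
\item \cite{CCT,Kis,OW,Oh} Norm inflation occurs everywhere in $H^s(\m)$ for $s\le-\frac12$ if $d=1$, and for $s<0$ if $d\ge2$.
\item \cite{BC} It occurs at $0$ in $\F L^q_s(\R^d)$ for $s<\min(0,s_c)$.
\item \cite{CK} It occurs at $0$, with infinite loss of regularity, in $\F L^q_s(\T)$ for $s<-\frac23$.
\end{enumerate}
\end{thmA}
Fractional dispersion in one dimension was studied in \cite{CP,OW}.

\subsection{Function Spaces}
Let $Q=(-\frac12,\frac12]^d$ and $\jb n=(1+|n|^2)^{1/2}$. For $p,q\in[1,\infty]$ and $s\in\R$, the Fourier amalgam space $\w(\m)$ has the norm
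\[
\|f\|_{\w}=\Big\|\jb n^s\,\|\widehat f\|_{L^p((n+Q)\cap\mh)}\Big\|_{\ell^q_n(\Z^d)}.
\]
It is $\F L^q_s$ when $p=q$, the modulation space $M^{2,q}_s$ when $p=2$, and $H^s$ when $p=q=2$. If $q<\infty$, functions with bounded and compactly supported Fourier transform are dense, so ``everywhere'' means at every point of $\w$. For $q=\infty$ see Remark \ref{qinf}.

\subsection{Main Results}
Our aim is a simple proof of the following theorem.

\begin{thmB}[Bhimani--Haque {\cite[Theorem 1.2]{BH}}]
Let $p,q\in[1,\infty]$. Each of the following conditions implies norm inflation everywhere in $\w(\m)$.
\begin{enumerate}
\item[\fbox{1}] $s<-2\beta$ and $s<s_c+\max\big(\frac\beta2(1+\frac{2d}{sq'}),\,\beta(1+\frac{2d}{sq'})\big)$.
\item[\fbox{2}] $s<-2\beta$ and $s<-\frac{\alpha+\beta}3$.
\item[\fbox{3}] $s<-\frac dq-\beta$ and $s<-\frac{\alpha+\beta}3+\kappa d(\frac23-\frac1q)$, where $\kappa=\frac12$ if $q\le\frac32$ and $\kappa=1$ otherwise.
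\item[\fbox{4}] $s=-\frac dq$ and $d+2\beta<\alpha<2d-2(q-1)\beta$.
\item[\fbox{$4'$}] $\beta=0$, $s=-\frac dq$, and either $\alpha<\max(\frac{3d}q,2d)$, or $\alpha=2d$ and $q<\infty$.
\end{enumerate}
\end{thmB}

It is easier to prove a stronger statement. Put
\[
s_1=-\frac{\alpha+\beta}3,\qquad s_2=s_1+d\Big(\frac23-\frac1q\Big).
\]

\begin{theorem}\label{main}
Let $p,q\in[1,\infty]$. Each of the following conditions implies norm inflation everywhere in $\w(\m)$.
\begin{enumerate}
\item[(i)] $s<\min(-\beta,s_1)$.
\item[(ii)] $s<\min(-\frac dq,s_2)$.
\item[(iii)] $s=-\frac dq$, $q<\infty$ and $\alpha+\beta\le2d$.
\item[(iv)] $s<\min(-\beta,s_c)$.
\item[(v)] $s=0$, $q=\infty$, $\beta=0$ and $\alpha<2d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[infinite loss of regularity]\label{loss}
In cases {\rm(i)} and {\rm(ii)}, the solution in Definition \ref{def} can be chosen so that $\|\psi(T)\|_{\widehat w^{p,q}_\theta}>1/\varepsilon$ for all $\theta\in\R$ simultaneously.
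\end{theorem}

\begin{theorem}[resonant case]\label{res}
If $d=\alpha=1$, or if $d\ge2$ and $\alpha\ge1$, then Theorems \ref{main} and \ref{loss} hold with $s_1+\frac13$ in place of $s_1$ in {\rm(i)}.
\end{theorem}

These statements compare with \cite{BH} as follows.
\begin{itemize}
\item Theorem \ref{main} contains Theorem B, as we check in Subsection \ref{deduce}. For the Hartree equation, Theorem B needs $s<-2\beta$ or $s<-\beta-\frac dq$. These restrictions become $s<-\beta$ or $s\le-\frac dq$.
\item Theorems \ref{loss} and \ref{res} recover the two companion results \cite[Theorems 1.6 and 1.7]{BH}. For the second, see Remark \ref{comp}.
\end{itemize}

\subsection{Comments on the Proof}
\begin{itemize}
\item[--] The proof in \cite{BH} follows the power series method of \cite{BT,IO,Kis,Oh}. It bounds every Picard iterate, the size of its Fourier support, and its dependence on the base point. It then optimizes several exponents under nine constraints. None of these steps is needed here.
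\item[--] We keep the perturbation used in those works, two frequency cubes of width about $A$ near $Ne_1$ and $2Ne_1$. We also keep the positivity argument for the cubic term. Bounding one remainder in $\F L^\infty$ is an idea found in Oh and Wang \cite[Section 3.3]{OW}, who used it at zero data in $H^{-1/2}(\T)$; see also \cite{SW}. Estimates for the Hartree potential in $\F L^1$ appear in \cite{CM,Bh}, and the exponent $2d/(d+\gamma)$ appears in \cite{Bh}.
\item[--] We add two observations. First, the solution solves a \emph{linear} equation with its own potential. It therefore splits into the evolution of the perturbation and that of the base point, and the latter stays bounded in $\F L^1$. Second, the linear flow is bounded in a weighted $L^\infty$ norm that gains a factor $(A/N)^\beta$ at low frequencies. This is exactly the factor that the kernel costs the cubic term. As a result only the widths $A=1$ and $A\sim N$ are needed.
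\item[--] Case (v) is part of \fbox{$4'$}, although the parameters chosen for that condition in \cite{BH} require $q<\infty$. On the time scale of the local theory the $\F L^\infty$ norm grows at most by a constant factor (Lemma \ref{local}), so a separate argument is necessary. We use the ODE approximation of Christ, Colliander and Tao \cite{CCT} and the familiar device of prescribing the final state.
\end{itemize}

\subsection{Further Remarks}
\begin{remark}\label{qinf}
Theorem B is stated in \cite{BH} for all base points even when $q=\infty$. In that case it has to be read as in Definition \ref{def}, because smooth functions are not dense. Indeed, let $s\le0$ and $\widehat{\psi_0}=\sum_n\jb n^{-s}\chi_{n+Q}$. Every smooth $f$ satisfies $\|\widehat f\|_{L^1(n+Q)}\to0$ as $|n|\to\infty$, so $\|\psi_0-f\|_{\widehat w^{p,\infty}_s}\ge1$. Our theorems cover every base point at which the conclusion can hold.
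\end{remark}

Section \ref{prelim} recalls two classical inequalities, and Section \ref{key} contains the local theory. Theorems \ref{main}, \ref{loss} and B are proved in Section \ref{proofs}. Theorem \ref{res} is proved in Section \ref{resonant}.

\section{Preliminaries}\label{prelim}
\noindent\textbf{Notations.}
We use $\widehat f(\xi)=\F f(\xi)=\int_\m f(x)e^{-2\pi ix\cdot\xi}\,dx$. Frequency integrals and norms are taken over $\mh$, with counting measure on $\Z^d$. Let $Q_A=(-\frac A2,\frac A2]^d$. If $A$ is an odd positive integer, every translate of $Q_A$ has measure $A^d$ in both settings, and $Q_A$ is the union of the cubes $n+Q$ with $n\in Q_A\cap\Z^d$. Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\sim$ depend only on $d,\alpha,K,s,q$. We fix
\[
r=\frac{2d}{2d-\beta}\in[1,2).
\]

\begin{lemma}[Hardy--Littlewood--Sobolev]\label{hls}
We have
\[
\iint|\widehat K(\xi_1-\xi_2)f(\xi_1)g(\xi_2)|\,d\xi_1d\xi_2\lesssim\|f\|_{L^r}\|g\|_{L^r}.
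\]
\end{lemma}
\begin{proof}
This is trivial for $\beta=0$. For $\beta>0$ on $\R^d$ it is \cite[Theorem 4.3]{LL}. On $\Z^d$, apply the Euclidean inequality to functions constant on the cubes $n+Q$, and note that $|\widehat K(n_1-n_2)|\lesssim|\xi_1-\xi_2|^{-\beta}$ for $\xi_j\in n_j+Q$.
\end{proof}

The next lemma is used only in case (v).

\begin{lemma}[van der Corput {\cite[Chapter VIII, Proposition 2]{St}}]\label{vdc}
If $f\in C^\infty([a,b])$ is real and $|f''|\ge\lambda>0$, then $|\int_a^be^{if(x)}dx|\le C\lambda^{-1/2}$ with an absolute constant $C$.
\end{lemma}

\section{Key Ingredient}\label{key}
Let $\omega(\xi)=|2\pi\xi|^\alpha$ and $u(t,\xi)=e^{it\omega(\xi)}\widehat\psi(t,\xi)$. Duhamel's formula for \eqref{eq} reads
\begin{equation}\label{duh}
u(t)=u(0)+\int_0^t\NN_\tau(u,u,u)\,d\tau,
\end{equation}
where, with $\xi_3=\xi-\xi_1+\xi_2$ and $\Phi=\omega(\xi)-\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)$,
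\[
\NN_t(f,g,h)(\xi)=-i\mu\iint e^{it\Phi}\,\widehat K(\xi_1-\xi_2)\,f(\xi_1)\overline{g(\xi_2)}h(\xi_3)\,d\xi_1d\xi_2 .
\]
Below, $Y$ is a weighted Lebesgue space on $\mh$, the space $\F\w$, or an intersection of such spaces. If translations satisfy $\|h(\cdot-\eta)\|_Y\le m(\eta)\|h\|_Y$, then Minkowski's inequality gives
\begin{equation}\label{mink}
\|\NN_t(f,g,h)\|_Y\le\|h\|_Y\iint m(\xi_1-\xi_2)\,|\widehat K(\xi_1-\xi_2)f(\xi_1)g(\xi_2)|\,d\xi_1d\xi_2 .
\end{equation}
Fix $A\ge1$, and call $Y$ \emph{admissible} if one can take $m(\eta)=(1+|\eta|/A)^\beta$. Let $X=L^r\cap L^1$, with the norm
\[
\|f\|_X=\|f\|_{L^r}+A^{-\beta/2}\|f\|_{L^1}.
\]
The spaces $X$, $L^1$ and $L^\infty$ are admissible. Since $(1+|\eta|/A)^\beta|\widehat K(\eta)|\lesssim|\widehat K(\eta)|+A^{-\beta}$, Lemma \ref{hls} and \eqref{mink} give
\begin{equation}\label{tri}
\|\NN_t(f,g,h)\|_Y\lesssim\|f\|_X\|g\|_X\|h\|_Y\qquad\text{for every admissible }Y,
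\end{equation}
with a constant independent of $t$, $A$ and $Y$.

\begin{lemma}\label{local}
There is $c_0=c_0(d,K)>0$ such that the following holds when $\|u(0)\|_X\le M$ and $TM^2\le c_0$.
\begin{enumerate}
\item Equation \eqref{duh} has a unique solution $u\in C([0,T],X)$, and $\|u(t)\|_X\le2M$.
\item For $h\in X$, the linear equation
\[
v(t)=h+\int_0^t\NN_\tau(u,u,v)\,d\tau
\]
has a unique solution $v(t)=S(t)h$ in $C([0,T],X)$. We have $u(t)=S(t)u(0)$ and, for every admissible $Y$,
\begin{equation}\label{lin}
\|S(t)h-h\|_Y\lesssim TM^2\|h\|_Y\qquad(0\le t\le T).
\end{equation}
\item If $\psi(0)\in\w$ is smooth, then $\psi$ is smooth and stays in $\w$ on $[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the contraction principle and \eqref{tri} with $Y=X$. By \eqref{tri} again, the linear map $v\mapsto\int_0^t\NN_\tau(u,u,v)\,d\tau$ has norm at most $CTM^2\le\frac12$ with respect to $\sup_t\|v(t)\|_Y$, for every admissible $Y$. This gives (2).

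For (3), note that $\jb\cdot^ku(0)\in L^1\cap L^2\subset X$ for all $k\ge0$. We have $\jb\xi^k\lesssim_k\sum_j\jb{\xi_j}^k$, so the proof of \eqref{tri} gives local existence in $\jb\cdot^{-k}X$ and the bound
\[
\|\jb\cdot^k\NN_t(u,u,u)\|_X\lesssim_k\|u\|_X^2\,\|\jb\cdot^ku\|_X.
\]
By Gronwall's inequality, $\jb\cdot^ku$ stays bounded in $X$ on $[0,T]$. Now let $k\ge|s|$, and let $Y=\F H^k$ or $\F\w$. Then \eqref{mink}, with $m(\eta)=C_k\jb\eta^k$, shows that $\NN_t(u,u,\cdot)$ is bounded on $Y$ uniformly in $t\in[0,T]$. Solving the linear equation in $X\cap Y$ gives $u\in C([0,T],Y)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{loss}}\label{proofs}
The set of points at which norm inflation occurs is closed, and the same is true with infinite loss of regularity. We may therefore fix a smooth base point $\psi_0\in\w$. Put $B=\|\widehat{\psi_0}\|_{L^r}+\|\widehat{\psi_0}\|_{L^1}$.

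\subsection{The perturbation and its low frequency output}
Let $R,N>0$, let $A$ be an odd positive integer, and let $e_1=(1,0,\dots,0)$. Set
\[
\Omega=\{Ne_1,2Ne_1\}+Q_{3A},\qquad \phi=R\chi_\Omega,\qquad M=RA^{d-\beta/2}.
\]

\begin{proposition}\label{prop}
There is $c=c(d,\alpha,K)>0$ with the following property. Suppose that $A\le cN$ and $B\le cM$, and let $T=c\min(M^{-2},N^{-\alpha})$. Then the datum $\psi_0+\F^{-1}\phi$ has a smooth solution $\psi:[0,T]\to\w$, and $\widehat\psi(T)=F+G$, where $\|G\|_{L^1}\lesssim B$ and
\[
|F|\gtrsim H:=\min\big(R(A/N)^\beta,\ R^3A^{2d}N^{-\alpha-\beta}\big)\qquad\text{a.e. on }Q_A.
\]
\end{proposition}

\begin{proof}
Implicit constants in this proof do not depend on the small number $c$. Since $d/r=d-\beta/2$, we have $\|\phi\|_X\sim M$. Also $\|\widehat{\psi_0}\|_X\le cM$ and $TM^2\le c$. Thus Lemma \ref{local} applies, with $CM$ in place of $M$, and
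\[
u(t)=v(t)+S(t)\widehat{\psi_0},\qquad v(t):=S(t)\phi .
\]
By \eqref{lin}, $\|S(T)\widehat{\psi_0}\|_{L^1}\lesssim B$. It remains to bound $|v(T)|$ from below on $Q_A$.

\emph{The cubic term.} Let $\xi\in Q_A$ and $0\le t\le T$. If $\xi_1,\xi_2,\xi_3\in\Omega$, then $|t\Phi|\le CTN^\alpha\le1$ and $|\xi_1-\xi_2|=|\xi-\xi_3|\sim N$. Moreover, any $\xi_1,\xi_3\in Ne_1+Q_A$ give $\xi_2=\xi_1+\xi_3-\xi\in\Omega$. Hence
\begin{equation}\label{cubic}
\operatorname{Re}\big(i\mu\,\NN_t(\phi,\phi,\phi)(\xi)\big)\gtrsim R^3A^{2d}N^{-\beta}.
\end{equation}

\emph{The remainder.} Define
\[
\|h\|_Y=\big\|\big(1+\operatorname{dist}(\cdot,\Omega)/A\big)^\beta h\big\|_{L^\infty}.
\]
This norm is admissible by the triangle inequality, and $\|\phi\|_Y=R$. From \eqref{lin} we get
\[
\|v(t)-\phi\|_Y\lesssim cR,\qquad \|u(t)-\phi\|_X\le\|u(t)-u(0)\|_X+\|\widehat{\psi_0}\|_X\lesssim cM .
\]
By \eqref{tri}, each term on the right of
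\[
\NN_t(u,u,v)-\NN_t(\phi,\phi,\phi)=\NN_t(u,u,v-\phi)+\NN_t(u-\phi,u,\phi)+\NN_t(\phi,u-\phi,\phi)
\]
has $Y$-norm $\lesssim cM^2R$. The weight is $\gtrsim(N/A)^\beta$ on $Q_A$, so on this cube
\[
|\NN_t(u,u,v)-\NN_t(\phi,\phi,\phi)|\lesssim cM^2R\,(A/N)^\beta=cR^3A^{2d}N^{-\beta}.
\]
For small $c$, the bound \eqref{cubic} therefore holds for $\NN_t(u,u,v)$ as well. Since $v(0)=0$ on $Q_A$, integration in time gives $|v(T)|\gtrsim TR^3A^{2d}N^{-\beta}=cH$ there.
\end{proof}

\subsection{Norm inflation in cases (i)--(iv)}
Write $\sigma=-s$ and
\begin{gather*}
a_1=3(s_1-s)=3\sigma-\alpha-\beta,\qquad a_2=3(s_2-s)=3(\sigma-\tfrac dq)+2d-\alpha-\beta,\\
a_c=2(s_c-s)=2(\sigma-\tfrac dq)+2d-\alpha-\beta .
\end{gather*}
In all four cases $\sigma>0$. Fix $\varepsilon>0$ and take
\[
R=\varepsilon N^\sigma A^{-d/q},\qquad\text{so that}\qquad\|\F^{-1}\phi\|_{\w}\lesssim RA^{d/q}N^{-\sigma}=\varepsilon .
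\]
On a unit cube the $L^p$ norm dominates the $L^1$ norm. Thus Proposition \ref{prop} gives
\begin{align}
\|\psi(T)\|_{\w}&\ge C^{-1}H\,\|\jb n^{-\sigma}\|_{\ell^q(Q_A\cap\Z^d)}-CB,\label{low1}\\
\|\psi(T)\|_{\widehat w^{p,q}_\theta}&\ge\|\widehat\psi(T)\|_{L^1(Q)}\ge C^{-1}H-CB\qquad(\theta\in\R).\label{low2}
\end{align}
In each case below, $M\to\infty$ as $N\to\infty$. Hence the proposition applies for large $N$, and $T\to0$. Since $\varepsilon$ is arbitrary, we only have to make \eqref{low1} or \eqref{low2} as large as we please.

\smallskip
\noindent\textbf{Case (i).} Take $A=1$. Then $M=\varepsilon N^\sigma$ and $H=\min(\varepsilon N^{\sigma-\beta},\varepsilon^3N^{a_1})\to\infty$. Apply \eqref{low2}.

\smallskip
\noindent\textbf{Cases (ii) and (iii).} Let $A$ be the largest odd integer with $A\le cN$. Then $R\sim\varepsilon N^{\sigma-d/q}\ge\varepsilon$, so $M\to\infty$, and
\[
H\sim\min(\varepsilon N^{\sigma-d/q},\varepsilon^3N^{a_2}).
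\]
In case (ii), $H\to\infty$ and we apply \eqref{low2}. In case (iii), $H$ is bounded below and $\sum_{n\in Q_A}\jb n^{-d}\to\infty$, so we apply \eqref{low1}.

\smallskip
\noindent\textbf{Case (iv).} Fix $\delta\in(0,c)$, and let $A$ be the largest odd integer with $A\le\delta N$. Then $M^2\sim_{\varepsilon,\delta}N^{\alpha+a_c}$ with $a_c>0$. For large $N$ we thus have $M^2\ge N^\alpha$, which means that $H=R(A/N)^\beta$. Consequently
\[
H\,\|\jb n^{-\sigma}\|_{\ell^q(Q_A\cap\Z^d)}\gtrsim R(A/N)^\beta A^{d/q-\sigma}=\varepsilon(N/A)^{\sigma-\beta}\ge\varepsilon\delta^{\beta-\sigma},
\]
with a constant independent of $\delta$. As $\sigma>\beta$, we conclude from \eqref{low1} by choosing first $\delta$ small and then $N$ large.

\smallskip
Cases (i) and (ii) used only \eqref{low2}, so Theorem \ref{loss} is proved as well. \qed

\subsection{Norm inflation in case (v)}
Let $\rho(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$ and $\rho=0$ elsewhere on $\R^d$. Put $g_\lambda=\rho e^{i\mu\lambda\rho^2}$. We claim that
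\begin{equation}\label{decay}
\|\widehat{g_\lambda}\|_{L^\infty(\R^d)}\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
By analyticity, the open set $\{\partial_1^2(\rho^2)\ne0\}$ has full measure in the unit ball. So $\rho$ is an $L^1$ limit of linear combinations of indicators of closed cubes contained in this set. On each such cube, Lemma \ref{vdc} in the variable $x_1$ shows that the integral of $e^{i\mu\lambda\rho^2-2\pi ix\cdot\xi}$ is $O(\lambda^{-1/2})$, uniformly in $\xi$. This proves \eqref{decay}.

Given $\varepsilon>0$, fix $R$ so that the Lebesgue integral $R\int_Q|\widehat\rho|$ exceeds $1/\varepsilon$. Then fix $\lambda>0$ with $R\|\widehat{g_\lambda}\|_{L^\infty}<\varepsilon$. Constants may now depend on $R$, $\lambda$ and $\psi_0$. For a large odd integer $N$ set
\[
\Lambda=RN^d,\qquad T=\lambda\Lambda^{-2},\qquad z(t,x)=\Lambda\,g_{\lambda-\Lambda^2t}(Nx)\quad(0\le t\le T),
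\]
and periodize $z$ if $\m=\T^d$. In both settings
\[
i\partial_tz=\mu|z|^2z,\qquad \widehat z(t,\xi)=R\,\widehat{g_{\lambda-\Lambda^2t}}(\xi/N).
\]
In particular $\|z(0)\|_{\widehat w^{p,\infty}_0}<\varepsilon$. The family $\{g_\tau:0\le\tau\le\lambda\}$ is bounded in $\mathcal S(\R^d)$, so
\[
\|z(t)\|_{\F L^1}\lesssim N^d,\qquad\|(-\Delta)^{\alpha/2}z(t)\|_{\F L^1}\lesssim N^{d+\alpha}.
\]

Let $\psi$ be the smooth solution with datum $\psi_0+z(0)$. By Lemma \ref{local}, where now $X=L^1$, it exists as long as its $\F L^1$ norm stays bounded. Put $E(t)=\|\psi(t)-z(t)\|_{\F L^1}$. As long as $t\le T$ and $E\le N^d$, Duhamel's formula in the algebra $\F L^1$ gives
\[
E(t)\lesssim1+TN^{d+\alpha}+N^{2d}\int_0^tE(\tau)\,d\tau .
\]
Since $T\sim N^{-2d}$ and $\alpha<2d$, Gronwall's inequality yields $E(t)\lesssim1+N^{\alpha-d}=o(N^d)$. By continuity, for large $N$ the solution exists and obeys this bound on all of $[0,T]$. Averaging over the $N^d$ unit cubes in $Q_N$, we find
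\[
\|\psi(T)\|_{\widehat w^{p,\infty}_0}\ge N^{-d}\big(R\,\|\widehat\rho(\cdot/N)\|_{L^1(Q_N)}-E(T)\big)\longrightarrow R\int_Q|\widehat\rho|>\frac1\varepsilon
\]
as $N\to\infty$, while $T\to0$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Deduction of Theorem B}\label{deduce}
If a convex combination of two numbers is positive, then one of them is positive.
\begin{itemize}
\item Since $a_1-a_c=\sigma-2d/q'$, condition \fbox{1} says that $\sigma>2\beta$ and $(1-\kappa)a_c+\kappa a_1>0$ for $\kappa=\beta/\sigma$ or $\kappa=2\beta/\sigma$. Hence (i) or (iv) holds.
\item Condition \fbox{2} implies (i).
\item Condition \fbox{3} says that $\sigma>\frac dq+\beta$ and $(1-\kappa)a_1+\kappa a_2>0$, with the $\kappa$ given there. Hence (i) or (ii) holds.
\item If $\beta>0$, the two bounds on $\alpha$ in \fbox{4} force $\sigma=\frac dq>2\beta$. The upper bound says that $(1-\kappa)a_c+\kappa a_1>0$ for $\kappa=\beta/\sigma$, so \fbox{1} holds. If $\beta=0$, then \fbox{4} implies \fbox{$4'$}.
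\item Condition \fbox{$4'$} implies (i) or (iii) when $q<\infty$, and it is (v) when $q=\infty$. \qed
\end{itemize}

\section{Proof of Theorem \ref{res}}\label{resonant}
As in \cite{BH}, and in \cite{CDS,Kis} for $\alpha=2$, we place the cubes at a resonant triple. The hypothesis on $d$ and $\alpha$ provides unit vectors $v_1,v_2$ with $|v_1+v_2|^\alpha=2$. They are equal or linearly independent, so some linear functional $\ell$ satisfies $\ell(v_1)=\ell(v_2)=1$. We repeat the proof of Proposition \ref{prop} with $A=1$ and
\[
\Omega=N\{v_1,v_2,v_1+v_2\}+Q_3,\qquad T=c\min(M^{-2},N^{1-\alpha}).
\]
The set $\Omega$ still has measure $\sim1$, and its points lie at distance $\sim N$ from $Q$. For $\xi\in Q$, any $\xi_1\in Nv_1+Q$ and $\xi_3\in Nv_2+Q$ give $\xi_2\in\Omega$. The only step that needs a new check is $|t\Phi|\le1$.

Suppose that $\xi=\xi_1-\xi_2+\xi_3\in Q$ and $\xi_j\in N\eta_j+Q_3$, with $\eta_j\in\{v_1,v_2,v_1+v_2\}$. The integer $\ell(\eta_1)-\ell(\eta_2)+\ell(\eta_3)$ is $O(1/N)$, so it vanishes for large $N$. This forces $\eta_1,\eta_3\in\{v_1,v_2\}$ and $\eta_2=v_1+v_2$. Thus $|\eta_1|^\alpha-|\eta_2|^\alpha+|\eta_3|^\alpha=0$, and the mean value theorem gives $|\Phi|\lesssim N^{\alpha-1}$, as required.

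With $R=\varepsilon N^\sigma$ we obtain \eqref{low2} with $H=\min(\varepsilon N^{\sigma-\beta},\varepsilon^3N^{a_1+1})$. This tends to infinity when $s<\min(-\beta,s_1+\frac13)$. \qed

\begin{remark}\label{comp}
The conditions of \cite[Theorem 1.7]{BH} reduce to ours as in Subsection \ref{deduce}. Conditions (a) and (b) there are \fbox{1} and \fbox{2} with $a_1+1$ in place of $a_1$. Condition (c) gives $\sigma>\frac dq+\beta$ and $(a_1+1)+a_2>0$. For $q<\infty$, condition (d) gives $\sigma=\frac dq>2\beta$ and $(1-\kappa)a_c+\kappa(a_1+1)\ge0$ with $\kappa=\beta/\sigma$. So either $a_c\ge0$, which is (iii), or $a_1+1>0$. The same alternative holds under (d$'$). For $q=\infty$, where $\alpha=2d$ is excluded in \cite{BH}, condition (d) falls under (v).
\end{remark}

\end{document}
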